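\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\av}[1]{\big\langle #1 \big\rangle}
\newcommand{\Av}[1]{\Big\langle #1 \Big\rangle}

\begin{document}
\title{A short proof of the formulas for the transition probability and the left-most particle's position of the $q$-TAZRP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the two theorems of Korhonen and Lee [J. Math. Phys., \textbf{55} 013301 (2014)] on the $N$-particle $q$-TAZRP, the contour integral formulas for the transition probability and for the distribution of the left-most particle. We write each two-particle factor in the integrand as a constant plus a remainder, and show that at time zero every term containing a remainder vanishes after a single integration. This one observation gives the initial condition for both formulas. The proof needs no induction on $N$, no Plancherel theory and no symmetrization identity.
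\end{abstract}

\section{Introduction}
In a totally asymmetric zero range process on $\mathbb{Z}$, a site holding $k$ particles sends one of them to its right neighbor at a rate $g(k)$. Zero range processes go back to Spitzer \cite{Spitzer}. The choice
\[
g(k)=[k]_q=1+q+\cdots+q^{k-1}
\]
is the $q$-boson model of Sasamoto and Wadati \cite{SW}, also called the $q$-TAZRP, and Povolotsky \cite{Povol} showed that it is the choice singled out by the Bethe ansatz. For $N$ particles and an arbitrary initial state, Korhonen and Lee expressed the transition probability \cite[Theorem 2.6]{KL} and the distribution of the left-most particle \cite[Theorem 3.3]{KL} by contour integrals.\footnote{Statement numbers in \cite{KL} refer to the arXiv version.} In this paper we derive both theorems, for the full range of $q$ and of the contours allowed there, from two short lemmas.

\subsection{Bethe ansatz and earlier proofs}
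The proof in \cite{KL} follows the method of Sch\"utz \cite{Schutz} and of Tracy and Widom \cite{TW}. The master equation is turned, by means of state-dependent weights, into a free equation with boundary conditions, and this is solved by the Bethe ansatz. The main task is then the initial condition, which is checked by induction on $N$ off the diagonal and by a separate argument on the diagonal. Wang and Waugh \cite{WW} carried out the same program for site-dependent rates, again with an induction on $N$.

Another route is the Plancherel theory of Borodin, Corwin, Petrov and Sasamoto. In \cite{BCPS1} the initial condition is obtained from a contour shift argument and the PT-invariance of the generator. In \cite[Lemma 3.5]{BCPS2}, and later in \cite[Section 7]{BP}, it is obtained for more general models one permutation at a time. Some contours are shrunk, others are expanded, and the resulting inequalities are combined by a combinatorial study of the running maxima and minima of the permutation.

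The left-most particle is treated in \cite{KL}, and for site-dependent rates by Lee and Wang \cite{LW}, by summing the transition probability over states. In \cite{KL} this leaves $2^{N-1}N!$ terms, which are collapsed by a symmetrization identity with its own inductive proof \cite[Lemma 3.1, Proposition 3.2]{KL}.

\subsection{Transition probability and the left-most particle's position}
We regard both formulas as functions of the \emph{initial} state. Both integrands then have the same form, an antisymmetric function over a fixed denominator, and every such integral solves the backward equation (Lemma \ref{evolution}). This step is not new. It is the mechanism used by Borodin, Corwin and Sasamoto \cite[Proposition 2.7, Theorem 2.11]{BCS} to verify moment formulas for the $q$-TASEP, and it also underlies \cite{BCPS1}.

The simplification is in the initial condition (Lemma \ref{constants}). We share with \cite{KL,WW,BCS,BCPS2} the idea of integrating first in a variable whose contour can be shrunk or expanded freely. What appears to be new is to subtract a constant from each two-particle factor beforehand. A nonempty product of the remainders defines a directed graph, and one of the two ends of a longest path in this graph always gives a vanishing integral. Thus at time zero the two-particle factors can be replaced by constants, and the variables separate. The off-diagonal zeros, the diagonal weights and the initial condition for the left-most particle are all read off from this fact, with no recursion and no analysis of the shape of the permutation. In particular, the second theorem no longer depends on the first.

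\subsection{Outline}
Section 2 contains the two lemmas and the transition probability. Section 3 treats the left-most particle and ends with the changes needed for site-dependent rates.

\section{Transition probability of the $q$-TAZRP}
Throughout, $|q|<1$ and $0<r<\frac{1-|q|}{|1-q|}$. In particular $r<1$. The state space $\mathbf{S}$ consists of all $X=(x_N,\dots,x_1)\in\mathbb{Z}^N$ with $x_N\le\cdots\le x_1$. We write $\eta_X(x)$ for the number of particles of $X$ at the site $x$.

\subsection{Preliminary}
In a state $Y$, the particles at an occupied site have consecutive labels $m,\dots,m+k-1$. We call this set of labels a \emph{block}. The order is preserved if the particle that leaves the site is taken to be $m$. So the generator is
\[
(Lh)(Y)=\sum_{\text{blocks }\{m,\dots,m+k-1\}\text{ of }Y}[k]_q\,\big(h(Y^m)-h(Y)\big),
\]
where $Y^m$ is $Y$ with $y_m$ increased by one. Since the rates are bounded, $L$ is a bounded operator on $\ell^\infty(\mathbf{S})$, and the transition probability $P_Y(X;t)$ satisfies
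\begin{equation}\label{semigroup}
\sum_{X\in\mathbf{S}}P_Y(X;t)\,h(X)=\sum_{n=0}^{\infty}\frac{t^n}{n!}(L^nh)(Y)
\end{equation}
for every bounded $h$. If $q$ is not real, we take (\ref{semigroup}) as the definition of $P_Y(X;t)$, and the proofs are the same.

Let $\mathcal{C}_r$ be the positively oriented circle $|z|=r$. The mean of a function $F$ over $\mathcal{C}_r^N$ is
\[
\av{F}=\Big(\frac{1}{2\pi i}\Big)^N\int_{\mathcal{C}_r}\cdots\int_{\mathcal{C}_r}F(z_1,\dots,z_N)\,\frac{dz_1}{z_1}\cdots\frac{dz_N}{z_N}.
\]
We put $z^{-Y}=\prod_j z_j^{-y_j}$ and
\[
\epsilon_j=\frac{1}{z_j}-1,\qquad E=\sum_{j=1}^N\epsilon_j,\qquad
D=\prod_{i<j}(\epsilon_j-q\epsilon_i),\qquad
R_{\beta\alpha}=\frac{\epsilon_\alpha}{\epsilon_\beta-q\epsilon_\alpha}.
\]
The condition on $r$ gives
\begin{equation}\label{nopole}
|\epsilon_\beta-q\epsilon_\alpha|=\Big|\frac{1}{z_\beta}-\frac{q}{z_\alpha}-(1-q)\Big|\ge\frac{1-|q|}{r}-|1-q|>0
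\qquad\text{for } 0<|z_\beta|\le r\le|z_\alpha|.
\end{equation}
In particular, $D$ has no zero on $\mathcal{C}_r^N$.

\begin{lemma}\label{evolution}
Let $H$ be a continuous antisymmetric function on $\mathcal{C}_r^N$, and suppose that $h(Y)=\av{z^{-Y}H/D}$ is bounded on $\mathbf{S}$. Then, for $Y\in\mathbf{S}$,
\[
\sum_{X\in\mathbf{S}}P_Y(X;t)\,h(X)=\av{e^{tE}z^{-Y}H/D}.
\]
\end{lemma}
\begin{proof}
If $y_i=y_{i+1}$, then $z^{-Y}$ and $D/(\epsilon_{i+1}-q\epsilon_i)$ are symmetric in $z_i,z_{i+1}$. So $(\epsilon_{i+1}-q\epsilon_i)z^{-Y}H/D$ is antisymmetric in these variables and has mean zero. For a block $\{m,\dots,m+k-1\}$ of $Y$ it follows that
\[
\av{(\epsilon_m+\cdots+\epsilon_{m+k-1})z^{-Y}H/D}=[k]_q\av{\epsilon_m z^{-Y}H/D}=[k]_q\big(h(Y^m)-h(Y)\big),
\]
where the last step uses $\epsilon_mz^{-Y}=z^{-Y^m}-z^{-Y}$. Summing over blocks gives $(Lh)(Y)=\av{z^{-Y}EH/D}$. Since $EH$ is again antisymmetric, $(L^nh)(Y)=\av{z^{-Y}E^nH/D}$ for all $n$. Insert this in (\ref{semigroup}) and sum the series, which converges uniformly on $\mathcal{C}_r^N$.
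\end{proof}

\begin{lemma}\label{constants}
Let $f(z)$ be either $1$ or $1/(1-z)$. Let $v\in\mathbb{Z}^N$, and let $\Gamma$ be a set of pairs $(\alpha,\beta)$, each of which satisfies $1\le\alpha<\beta\le N$ and $v_\alpha\le v_\beta$. Then, for all $a,c\in\mathbb{C}$,
\[
\Av{\prod_{(\alpha,\beta)\in\Gamma}(a+cR_{\beta\alpha})\prod_{j=1}^Nz_j^{v_j}f(z_j)}
=a^{|\Gamma|}\prod_{j=1}^N\av{z_j^{v_j}f(z_j)}.
\]
\end{lemma}
\begin{proof}
Expand the product over $\Gamma$. It suffices to show that for each nonempty $\Gamma'\subseteq\Gamma$ the function
\[
F=\prod_{(\alpha,\beta)\in\Gamma'}R_{\beta\alpha}\,\prod_{j=1}^Nz_j^{v_j}f(z_j)
\]
has mean zero. Draw an arrow $\alpha\to\beta$ for each $(\alpha,\beta)\in\Gamma'$. Arrows increase the index, so there is a longest directed path, say from $\lambda$ to $\mu$. No arrow enters $\lambda$, no arrow leaves $\mu$, and $v_\lambda\le v_\mu$. Hence $v_\mu\ge0$ or $v_\lambda<0$.

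Suppose that $v_\mu\ge0$. The variable $z_\mu$ occurs in $F$ only in $z_\mu^{v_\mu}f(z_\mu)$ and in one or more factors $R_{\mu\alpha}$. By (\ref{nopole}) these factors are holomorphic on $|z_\mu|\le r$, and they vanish at $z_\mu=0$. So $F$ is holomorphic on this disc and vanishes at its center, and its mean over $z_\mu\in\mathcal{C}_r$ is zero.

Suppose that $v_\lambda<0$. The variable $z_\lambda$ occurs in $F$ only in $z_\lambda^{v_\lambda}f(z_\lambda)$ and in one or more factors $R_{\beta\lambda}$. By (\ref{nopole}) these factors are holomorphic and bounded on $|z_\lambda|\ge r$. They vanish at $z_\lambda=1$, which cancels the possible pole of $f$. So $F$ is holomorphic on $|z_\lambda|\ge r$ and vanishes at infinity, and its mean over $z_\lambda\in\mathcal{C}_r$ is zero.
\end{proof}

\subsection{Transition probability}
An \emph{inversion} of $\sigma\in\mathbb{S}_N$ is a pair $(\alpha,\beta)$ with $\alpha<\beta$ and $\sigma^{-1}(\alpha)>\sigma^{-1}(\beta)$, and $\mathrm{inv}(\sigma)$ is the number of inversions. As in \cite{KL}, let $A_\sigma$ be the product, over the inversions of $\sigma$, of
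\begin{equation}\label{Smatrix}
S_{\beta\alpha}=-\frac{z_\beta-qz_\alpha-(1-q)z_\alpha z_\beta}{z_\alpha-qz_\beta-(1-q)z_\alpha z_\beta}
=-\frac{\epsilon_\alpha-q\epsilon_\beta}{\epsilon_\beta-q\epsilon_\alpha}
=q-(1-q^2)R_{\beta\alpha},
\end{equation}
and let $W_X=1/\prod_{x\in\mathbb{Z}}[\eta_X(x)]_q!$, where $[k]_q!=[1]_q\cdots[k]_q$ and $[0]_q!=1$.

\begin{theorem}[{\cite[Theorem 2.6]{KL}}]\label{transition}
For all $X,Y\in\mathbf{S}$ and $t\ge0$,
\[
P_Y(X;t)=W_X\Big(\frac{1}{2\pi i}\Big)^N\int_{\mathcal{C}_r}\cdots\int_{\mathcal{C}_r}\sum_{\sigma\in\mathbb{S}_N}A_\sigma\prod_{i=1}^Nz_{\sigma(i)}^{x_i-y_{\sigma(i)}-1}e^{\epsilon_it}\,dz_1\cdots dz_N.
\]
\end{theorem}
\begin{proof}
Fix $X$. The middle expression in (\ref{Smatrix}) shows that
\[
A_\sigma D=\mathrm{sgn}(\sigma)\,D(z_{\sigma(1)},\dots,z_{\sigma(N)}).
\]
Hence $H=W_XD\sum_\sigma A_\sigma\prod_iz_{\sigma(i)}^{x_i}$ is antisymmetric, and the right-hand side of the theorem is $\av{e^{tE}z^{-Y}H/D}$. By Lemma \ref{evolution}, we only have to show that $h(Y)=\av{z^{-Y}H/D}$ is the indicator of $Y=X$.

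Given $\sigma$, put $v_j=x_{\sigma^{-1}(j)}-y_j$. For an inversion $(\alpha,\beta)$ we have $x_{\sigma^{-1}(\alpha)}\le x_{\sigma^{-1}(\beta)}$ and $y_\alpha\ge y_\beta$, so $v_\alpha\le v_\beta$. Lemma \ref{constants}, with $f=1$, $a=q$ and $\Gamma$ the set of inversions, gives $\av{A_\sigma\prod_jz_j^{v_j}}=q^{\mathrm{inv}(\sigma)}\mathbf{1}_{\{v=0\}}$. Therefore
\[
h(Y)=W_X\sum_{\sigma\,:\;x_i=y_{\sigma(i)}\text{ for all }i}q^{\mathrm{inv}(\sigma)}.
\]
Both states are ordered, so the sum is empty unless $Y=X$. If $Y=X$, it runs over the permutations that preserve each block of $X$, and it factors over the blocks. A block of size $k$ contributes $\sum_{\tau\in\mathbb{S}_k}q^{\mathrm{inv}(\tau)}=[k]_q!$, because the $j$ ways of inserting the letter $j$ into a permutation of $1,\dots,j-1$ create $0,1,\dots,j-1$ new inversions. Thus $h(X)=1$.
\end{proof}

\section{The probability for the left-most particle's position}
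Let $\mathbb{P}_Y$ be the law of the process started from $Y$, and let $x_N(t)$ be the position of the left-most particle. We apply the two lemmas once more, now to the cross term
\begin{equation}\label{cross}
B=\prod_{i<j}\frac{z_i-z_j}{z_i-qz_j-(1-q)z_iz_j}
=\frac{1}{D}\prod_{i<j}(\epsilon_j-\epsilon_i)
=\prod_{i<j}\big(1-(1-q)R_{ji}\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.3]{KL}}]\label{leftmost}
For all $Y\in\mathbf{S}$, $x\in\mathbb{Z}$ and $t\ge0$,
\[
\mathbb{P}_Y(x_N(t)=x)=\Big(\frac{1}{2\pi i}\Big)^N\int_{\mathcal{C}_r}\cdots\int_{\mathcal{C}_r}B\,\frac{1-\prod_{j}z_j}{\prod_{j}(1-z_j)}\prod_{j=1}^Nz_j^{x-y_j-1}e^{\epsilon_jt}\,dz_1\cdots dz_N.
\]
\end{theorem}
\begin{proof}
By (\ref{cross}), the function $H=BD\prod_jz_j^x/(1-z_j)$ is antisymmetric. The exponents $v_j=x-y_j$ are nondecreasing in $j$. So Lemma \ref{constants}, with $f(z)=1/(1-z)$, $a=1$ and $\Gamma$ the set of all pairs $i<j$, gives
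\[
\av{z^{-Y}H/D}=\prod_{j=1}^N\Av{\frac{z_j^{x-y_j}}{1-z_j}}=\prod_{j=1}^N\mathbf{1}_{\{y_j\ge x\}}=\mathbf{1}_{\{y_N\ge x\}}.
\]
By Lemma \ref{evolution},
\[
\mathbb{P}_Y(x_N(t)\ge x)=\Av{e^{tE}B\prod_{j=1}^N\frac{z_j^{x-y_j}}{1-z_j}}.
\]
Subtract the same formula with $x+1$ in place of $x$.
\end{proof}

\begin{remark}
The same argument covers the site-dependent rates $b_y[k]_q$ of \cite{WW,LW}, where the $b_y$ are positive and bounded. Let $\av{\cdot}$ now denote integration against $\prod_j d\epsilon_j/2\pi i$ over the circles $|\epsilon_j|=\rho$, with $\rho>\sup_yb_y$. Define $\pi_y(\epsilon)$ for $y\in\mathbb{Z}$ by $\pi_0=1$ and $\pi_{y+1}=(1+\epsilon/b_y)\pi_y$. Since $b_y(\pi_{y+1}-\pi_y)=\epsilon\pi_y$, the proof of Lemma \ref{evolution} applies with $\prod_j\pi_{y_j}(\epsilon_j)$ in place of $z^{-Y}$. In Lemma \ref{constants} and in the two theorems, replace the one-particle factors $z^{x-y}$ and $z^{x-y}/(1-z)$ by
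\[
\frac{\pi_y}{b_x\pi_{x+1}}\qquad\text{and}\qquad\frac{\pi_y}{\epsilon\,\pi_x},
\]
whose integrals are again $\mathbf{1}_{\{y=x\}}$ and $\mathbf{1}_{\{y\ge x\}}$. For $x-y\ge0$ these functions are holomorphic on $|\epsilon|\ge\rho$ and are $O(1/\epsilon)$. For $x-y<0$ they become polynomials when multiplied by $\epsilon$. Also, $R_{\beta\alpha}$ is holomorphic for $|\epsilon_\alpha|\le\rho\le|\epsilon_\beta|$. Hence $F$ is holomorphic on $|\epsilon_\mu|\ge\rho$ and $O(\epsilon_\mu^{-2})$ in the first case of Lemma \ref{constants}, and it is holomorphic on $|\epsilon_\lambda|\le\rho$ in the second. Its integral vanishes in both cases. With $w_j=-\epsilon_j$ we recover \cite[Theorem 1.1]{WW} and the formula of \cite{LW} for $\mathbb{P}_Y(x_N(t)\ge x)$.
\end{remark}

\end{document}
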